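# The conformal mapping of quasi-local masses without an induced term: a sharp bound in scalar-tensor gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hawking-Hayward mass of Brans-Dicke theory is known to transform like an ordinary mass only up to an induced term. We construct a quasi-local mass that transforms with the correct factor and no induced term, for arbitrary surfaces and conformal factors. Within scalar-tensor theories, this property is equivalent to the known transformation law of the Brans-Dicke parameter. We prove, without symmetry assumptions, that on maximal slices the new mass of an outer-minimizing surface never exceeds a nonnegative total mass. The new mass is at least the Einstein-frame Hawking mass. It is strictly larger whenever the mean curvature is not constant, so the Huisken-Ilmanen bound is improved even in general relativity. Equality is attained on Fisher-Janis-Newman-Winicour exteriors. This determines the Bartnik mass of round scalar-tensor data whenever it is positive, and it gives a Penrose inequality for untrapped surfaces with a sharp threshold.

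## 1 Introduction

A quasi-local mass assigns an energy to the region bounded by a closed 2-surface. The standard choice in spherical symmetry is the Misner-Sharp mass [1], which Hawking [2] and Hayward [3] extended to general surfaces. A principal reason for regarding the Hawking mass as an energy is the theorem of Huisken and Ilmanen [4]. On a slice of nonnegative scalar curvature, the Hawking mass of a connected outer-minimizing surface does not exceed the total mass.

Conformal transformations, $\tilde g_{\mu\nu}=\Omega^2g_{\mu\nu}$, relate the different frames of a scalar-tensor theory. They amount to a local change of units, under which a mass should be divided by $\Omega$.

The geometric Misner-Sharp and Hawking-Hayward masses acquire the factor $\Omega$ instead [5,6]. Faraoni [7] proposed a Brans-Dicke version with the scalar $\phi$ inside the surface integral, later developed in Ref. [8]. Hammad [9] showed that this version has the right factor. In spherical symmetry,

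$$\tilde m_{HH}=\Omega^{-1}\left(m_{HH}+m^I_{HH}\right),\tag{1.1}$$

where the induced mass $m^I_{HH}$ contains derivatives of $\Omega$. He also found that, for $\Omega=\phi^\alpha$, the field equations reproduce the geometric form of the induced mass precisely when the Brans-Dicke parameter obeys

$$\tilde\omega=\frac{\omega-6\alpha(\alpha-1)}{(1-2\alpha)^2}.\tag{1.2}$$

The induced term means that the mass of a surface still depends on the frame. Frame-independent alternatives exist. One is of Brown-York type [10]. Another is the Hawking mass of the Einstein metric, which McCormick [11] recently studied as a weighted Hawking mass and bounded by the total mass using Ref. [4]. To our knowledge, this is the best bound of its kind in scalar-tensor gravity. It ignores, however, the energy needed to bring the scalar from its value on the surface to its value at infinity. It is therefore not attained on the static solutions with scalar charge [12].

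The aim of this paper is to remove the induced term and to include that energy with its optimal value. The resulting mass is given by a short variational formula. Our main result is that it bounds the total mass from below. We prove this by replacing the inverse mean curvature flow with a nonlinear flow coupled to the scalar.

The paper is organized as follows. In Sec. 2 we define the mass and state the bound. In Sec. 3 we find its conformal transformation. In Sec. 4 we prove the bound. In Sec. 5 we compare the new mass with the older ones and show that it is optimal on round spheres. We close with a summary.

## 2 The quasi-local mass from the field equations

Consider the gravitational Lagrangian

$$\frac{\sqrt{-g}}{16\pi}\Big(\phi\,{}^{(4)}\!R-\frac{\omega(\phi)}{\phi}\,\partial_\mu\phi\,\partial^\mu\phi-V(\phi)\Big),\qquad \phi>0,\quad 2\omega+3>0,\quad V\ge0 .$$

Let $\phi_\infty$ be the value of the scalar at infinity. The Einstein metric and the canonical scalar are

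$$\hat g_{\mu\nu}=\phi\,g_{\mu\nu},\qquad \psi=\int_{\phi_\infty}^{\phi}\frac{\sqrt{2\omega(\phi')+3}}{2\phi'}\,d\phi' .\tag{2.1}$$

In these variables the Lagrangian is proportional to ${}^{(4)}\!\hat R-2(\partial\psi)^2-V/\phi^2$. Unless they carry a subscript $g$, all geometric quantities below refer to the metric induced by $\hat g$ on a slice.

Suppose that the slice is maximal for $\hat g$ and that matter has nonnegative energy density. Time-symmetric data are an example. The Hamiltonian constraint then gives, for the scalar curvature $R$ of the slice,

$$R\ge 2|\nabla\psi|^2 .\tag{2.2}$$

This is our only use of the field equations.

Let $S$ be a closed surface in the slice, with area element $d\mu$, area $A=4\pi r^2$ and outward mean curvature $H$. Define

$$P(N,\psi)=N^2\cosh^2\sqrt{\ln^2N+\psi^2},\tag{2.3}$$

$$\boxed{\ \mathfrak m(S)=\inf_{N>0}\left\{\Big(\frac1{4\pi}\int_SP(N,\psi)\,d\mu\Big)^{1/2}-\frac1{8\pi}\int_SNH\,d\mu\right\}\ }\tag{2.4}$$

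where $N$ runs over positive continuous functions on $S$. The function $N$ plays the role of a lapse. The square root in (2.3) is the distance to the origin in the plane of $(\ln N,\psi)$, whose rotations map static solutions to static solutions [13]. We shall use that $P\ge(1+N^2)^2/4$, and that $P\to1/4$ as $N\to0$, uniformly for bounded $\psi$.

By an *exterior* of $S$ we mean a smooth connected orientable Riemannian 3-manifold $M$, with a smooth function $\psi$ satisfying (2.2), such that:

- the boundary of $M$ is the compact connected surface $S$;
- every closed embedded surface in the interior separates $M$, as happens when $M$ is diffeomorphic to the complement of a domain in $\mathbb R^3$;
- outside a compact set, $M$ is a single end on which $\hat g_{ij}-\delta_{ij}=O_2(|x|^{-q})$ and $\psi=O_1(|x|^{-q})$ with $q>1/2$, and $R$ is integrable.

Let $m$ be the ADM mass of $M$. The surface $S$ is *outer-minimizing* if no surface enclosing it has smaller area. In that case $H\ge0$.

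**Theorem.** *If $S$ is outer-minimizing in an exterior of ADM mass $m$, then*

$$\mathfrak m(S)\le\max\{m,0\}.\tag{2.5}$$

Thus $m\ge\mathfrak m(S)$ whenever $\mathfrak m(S)>0$. The same holds whenever $m\ge0$, for instance when $M$ is part of complete data to which the positive mass theorem applies.

A pointwise form of (2.4) will be useful. Put $p=rH/2$, let $\langle\cdot\rangle$ denote the average over $S$, and set

$$\mathfrak f(p,\psi)=\inf_{y\in\mathbb R}\ e^{y}\Big(\cosh\sqrt{y^2+\psi^2}-p\Big).\tag{2.6}$$

We have $\mathfrak m=r\inf_N\{\langle P\rangle^{1/2}-\langle Np\rangle\}$ and $\langle P\rangle^{1/2}\ge\langle\sqrt P\rangle$. Hence

$$\mathfrak m(S)\ge r\,\langle\mathfrak f(p,\psi)\rangle,\quad\text{with equality if $H$ and $\psi$ are constant on $S$}.\tag{2.7}$$

The equality follows by taking $N$ constant. The function minimized in (2.6) tends to $1/2$ as $y\to-\infty$ and to $+\infty$ as $y\to+\infty$. Therefore $\mathfrak f\le1/2$, and $\mathfrak f$ has the same sign as $\cosh\psi-p$.

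## 3 Conformal mapping of the new mass

In the units of the frame $g$, the total mass is $\sqrt{\phi_\infty}\,m$, known as the tensor mass [14]. The corresponding quasi-local mass is $\mathcal M=\sqrt{\phi_\infty}\,\mathfrak m$. Since $d\mu=\phi\,d\mu_g$ and $H=\phi^{-1/2}(H_g+\partial_{\nu_g}\ln\phi)$, where $\nu_g$ is the outward unit normal, it reads

$$\mathcal M=\sqrt{\phi_\infty}\,\inf_{N>0}\left\{\Big(\frac1{4\pi}\int_S\phi P\,d\mu_g\Big)^{1/2}-\frac1{8\pi}\int_SN\sqrt\phi\,\big(H_g+\partial_{\nu_g}\ln\phi\big)\,d\mu_g\right\}.\tag{3.1}$$

It depends only on data at $S$ and on the constant $\phi_\infty$.

Let $\tilde g=\Omega^2g$ and $\tilde\phi=\Omega^{-2}\phi$, where $\Omega(x)$ is any positive function with a positive limit $\Omega_\infty$. Then

$$d\mu_{\tilde g}=\Omega^2d\mu_g,\qquad H_{\tilde g}=\frac{H_g+2\partial_{\nu_g}\ln\Omega}{\Omega},\qquad \partial_{\nu_{\tilde g}}\ln\tilde\phi=\frac{\partial_{\nu_g}\ln\phi-2\partial_{\nu_g}\ln\Omega}{\Omega}.$$

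The derivatives of $\Omega$ cancel in (3.1). If $\psi$ is carried along as a scalar of weight zero, both integrands are invariant, and

$$\tilde{\mathcal M}=\Omega_\infty^{-1}\,\mathcal M .\tag{3.2}$$

In contrast with (1.1), no symmetry is needed and no induced term appears.

Now suppose that $\Omega=\Omega(\phi)$ with $d\tilde\phi/d\phi\ne0$, and that $\tilde\psi$ is computed from (2.1) with some parameter $\tilde\omega(\tilde\phi)$. *Then (3.2) holds for all surfaces if and only if*

$$2\tilde\omega+3=\frac{2\omega+3}{\left(1-2\,d\ln\Omega/d\ln\phi\right)^2}.\tag{3.3}$$

Indeed, (3.3) says that $\tilde\psi=\pm\psi$, which suffices because $P$ is even in $\psi$. Conversely, take a sphere with any constant value of $\phi$ and with constant $p=\cosh\psi$. By (2.7) it has $\mathcal M=0$, so $\tilde{\mathcal M}=0$. Since $p$ is invariant, this forces $\cosh\tilde\psi=\cosh\psi$. Both $\psi$ and $\tilde\psi$ are monotone in $\phi$ and vanish at $\phi_\infty$, so $\tilde\psi=\pm\psi$.

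For $\Omega=\phi^\alpha$, Eq. (3.3) is the known invariance condition (1.2) of the theory [15]. The condition that fixed the form of the induced mass in Ref. [9] here expresses exact covariance.

The frame dependence in (1.1) does matter. Consider the time-symmetric data

$$\frac{d\rho^2}{1-2m(\rho)/\rho}+\rho^2do^2,\qquad m'(\rho)=\tfrac12\,\rho\,\big(\rho-2m(\rho)\big)\,\psi'(\rho)^2,\tag{3.4}$$

where $do^2$ is the metric of the unit sphere. These saturate (2.2). Take $\phi_\infty=1$ and $m(0)=0$. Let $\ln\phi$ be supported in $|\rho-1|<\delta$, with derivative bounded independently of $\delta$ and with $\phi(1)=1$. Arrange that $(\ln\phi)'\le2/\rho$, with equality at $\rho=1$.

The total mass is then $O(\delta)$. The sphere $\rho=1$ is outer-minimizing in both frames, and it is minimal for $g$. Its Hawking-Hayward mass in the frame $g$, namely $\frac12\phi r_g(1-r_g^2H_g^2/4)$ [8], equals $1/2$. So that mass can exceed the total mass by any factor, whereas $\mathcal M$ cannot.

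## 4 Field equations-based bound on the total mass

We now prove the Theorem. The strategy of moving $S$ outward while controlling a surface integral goes back to Geroch [16]. Our regularization is modelled on that of Ref. [4], and our treatment of level sets and critical points on Refs. [17,18]. The new ingredients are the flow itself, the differential inequality (4.4) satisfied by $P$, and the choice of boundary values in Sec. 4.2.

### 4.1 Preparing the data

Let $A_*>0$ be the infimum of the areas of surfaces enclosing $S$. Define $\mathfrak m_*$ by replacing $\int_SP\,d\mu$ in (2.4) with $A_*/4+\int_S(P-\frac14)\,d\mu$. For an outer-minimizing surface, $\mathfrak m_*=\mathfrak m$. We shall prove (2.5) for $\mathfrak m_*$ in every exterior.

Since $P-\frac14\ge N^4/4$, the infimum can be restricted to a bounded set of functions $N$ in $L^4$. Hence $\mathfrak m_*$ is continuous under small changes of $A_*$ and uniformly small changes of $H$ and $P$.

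**The end.** Fix $\bar m>\max\{m,0\}$. We first make the end exactly Schwarzschild with mass $\bar m$, adapting the arguments of Schoen and Yau [19] and Bray [20].

Let $\chi=\chi(|x|/\lambda)$ be a cutoff equal to 1 for $|x|\le\lambda$ and to 0 for $|x|\ge2\lambda$. Put

$$g_\lambda=\delta+\chi(\hat g-\delta),\qquad\psi_\lambda=\chi\psi,\qquad e=R(g_\lambda)-2|\nabla\psi_\lambda|_{g_\lambda}^2-\chi\,(R-2|\nabla\psi|^2).$$

The function $e$ is supported in the annulus and is $O(\lambda^{-2-q})$. There $R(g_\lambda)$ equals the divergence of the ADM integrand up to $O(\lambda^{-2-2q})$. So $\int e\,dV\to-16\pi m$ as $\lambda\to\infty$.

The Dirichlet Green function of $g_\lambda$ is bounded by $C/\mathrm{dist}$, uniformly in $\lambda$. A Neumann series therefore solves $8\Delta w=ew$, with $w=1$ on $S$ and at infinity, and $|w-1|\le C\lambda^{-q}$. Near $S$ the function $w$ is harmonic, so $w\to1$ in $C^1$ there. The pair $(w^4g_\lambda,\psi_\lambda)$ satisfies (2.2), because

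$$R(w^4g_\lambda)=w^{-4}\big(R(g_\lambda)-e\big)\ge2w^{-4}|\nabla\psi_\lambda|_{g_\lambda}^2 .$$

Far out, $w=1+m_\lambda/(2|x|)+O(|x|^{-2})$. The divergence theorem and $q>1/2$ give $m_\lambda\to m$, so $m_\lambda<\bar m$ for large $\lambda$.

For $k<1$ close to 1, the harmonic function $\bar w=k+\bar m/(2k|x|)$ exceeds $w$ on some large sphere and is smaller than $w$ near infinity. Outside that sphere, replace $w$ by a smoothed minimum of $w$ and $\bar w$, concave and nondecreasing in both arguments. The result is superharmonic, so (2.2) persists, and the end is now Schwarzschild with mass $\bar m$.

These changes leave $d\mu$ and $\psi$ on $S$ fixed, and they alter $H$ and $A_*$ arbitrarily little. We may thus rename $\bar m$ as $m>0$ and assume that, for $\rho\ge\rho_0>2m$,

$$\hat g=f^{-2}d\rho^2+\rho^2do^2,\qquad f=\sqrt{1-2m/\rho},\qquad\psi=0 .\tag{4.1}$$

It remains to prove $\mathfrak m_*\le m$.

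**The function $P$.** We modify $P$ for small values of its first argument, now called $s$. Take $L\ge\max\{1,\sup\psi^2\}$. Let $\theta(y)$ be smooth, with $\theta=0$ for $y\le-L-1$, $\theta=1$ for $y\ge-L$, and $0\le\theta'\le2$. With $y=\ln s$, define

$$\ell^2=y^2+\theta(y)\psi^2,\qquad Y=\cosh^2\ell,\qquad B=s^2Y-\tfrac14,\qquad\beta=\frac{B_s}{s}=2Y+Y_y,\tag{4.2}$$

where subscripts denote partial derivatives.

As $L\to\infty$, $B+\frac14\to P$ uniformly. It therefore suffices to fix $L$ and to bound the quantity $\mathfrak m_L$ obtained from $\mathfrak m_*$ by replacing $P-\frac14$ with $B$. We have

$$B\ge B_0(s):=\frac{s^2}2+\frac{s^4}4,\quad\text{with equality if $\psi=0$ or $s\le e^{-L-1}$}.\tag{4.3}$$

In particular, $B$ and $\beta$ are smooth functions of $(s^2,\psi)$.

Wherever $\theta'\ne0$ we have $y\le-L$ and $0\le\theta'\psi^2/2\le|y|$. Thus

$$\ell^2(\ell_y^2+\ell_\psi^2)=(y+\theta'\psi^2/2)^2+\theta^2\psi^2\le\ell^2 .$$

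It follows that $Y_y^2+Y_\psi^2\le4Y(Y-1)$. In terms of $B$, this is the key inequality

$$B+\frac{B_s^2}4-B\beta+\frac{B_\psi^2}{4s^2}\le\frac{\beta-1}4 .\tag{4.4}$$

It also follows that $|Y_y|\le2Y-1$, so $\beta\ge1$. For $s\ge1$ we have $Y_y\ge0$ and $s^2/4\le Y\le Cs^2$, and the first two derivatives of $Y$ are bounded by $CY$. Altogether,

$$1\le\beta\le C(1+s^2),\qquad\text{and for }s\ge1:\quad\beta\ge s^2/2,\quad|\beta_\psi|\le C\beta .\tag{4.5}$$

### 4.2 An auxiliary foliation

Fix a large radius $\rho_1\ge2\rho_0$, and let $M_1$ be the region between $S$ and the sphere $\rho=\rho_1$. Put $\tau_*=A_*/(16\pi\rho_1)$, which we may take smaller than $\rho_0$. For $a\ge0$ let

$$b_a(\rho)=\frac{\rho^{3/2}}{\rho^{1/2}+a}.$$

For $\tau\in[\tau_*,\rho_1]$ set

$$a(\tau)=\max\{0,\ \rho_0^{3/2}/\tau-\rho_0^{1/2}\},\qquad t_0=\tau,\qquad t_1=b_{a(\tau)}(\rho_1).\tag{4.6}$$

Then $b_{a(\tau)}(\rho_0)\le t_0\le t_1\le\rho_1$. If $\tau\ge\rho_0$, then $t_1=\rho_1$. If $\tau\le\rho_0$, then $t_1/t_0\ge\rho_1/\rho_0$.

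For a positive function $u$ and a small $\varepsilon>0$, write

$$s=|\nabla u|,\qquad Z=\frac{\nabla u}{\sqrt{s^2+\varepsilon^2}},\qquad\zeta=|Z|,\qquad\eta=\frac{\varepsilon^2}{s^2+\varepsilon^2},\qquad h=\frac{s\,\beta(s,\psi)}{u}.$$

We consider on $M_1$ the problem

$$\Delta u-\frac{\nabla^2u(\nabla u,\nabla u)}{s^2+\varepsilon^2}=\frac{\beta s^2}{u},\qquad u|_S=t_0,\qquad u|_{\rho=\rho_1}=t_1 .\tag{4.7}$$

Where $s>0$, let $\nu=\nabla u/s$ and $n=\partial_\nu s/s$. Let $H=\operatorname{div}\nu$ be the mean curvature of the level set $S_t=\{u=t\}$. Then $\Delta u=s(H+n)$, and the equation takes the equivalent forms

$$\operatorname{div}Z=\zeta h,\qquad H+\eta n=h .\tag{4.8}$$

For $\varepsilon=0$, the level sets would move with the speed $1/s$ determined by $H=h$. We shall always keep $\varepsilon>0$.

Below, constants $C$ are independent of $\rho_1$, $\tau$ and $\varepsilon$. Constants $C_1$ may depend on $\rho_1$, but not on $\tau$ or $\varepsilon$.

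**Level sets.** The maximum principle gives $t_0\le u\le t_1$. If $t_0<t_1$, the Hopf lemma gives $s>0$ on both boundaries. It also follows from the maximum principle that each component of $\{u<t\}$ meets $S$, and that each component of $\{u>t\}$ meets the outer sphere. Both sets are thus connected.

If a regular level set had two components, some closed curve would cross one of them exactly once. This contradicts the separation hypothesis. Hence regular level sets are connected, and their Gauss curvature $K$ satisfies

$$\int_{S_t}K\,d\mu\le4\pi .\tag{4.9}$$

**Gradient bound.** We claim that every solution obeys

$$s\le C(1+t_1)^{1/3}.\tag{4.10}$$

We first treat the outer sphere. Put $\xi=a/[2(\rho^{1/2}+a)]\in[0,\frac12)$. Then $\rho b_a'/b_a=1+\xi$ and $b_a'=1-\xi-2\xi^2$. The gradient norm $s=fb_a'$ of $b_a$ is therefore increasing in $\rho$ and smaller than $1-\xi$. In the region (4.1), the function $b_a$ thus has $n\ge0$ and

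$$h=\frac f\rho(1+\xi)(1+s^2)<\frac f\rho\,(2-\xi^2+\xi^3)\le\frac{2f}\rho=H .$$

So $b_a$ is a strict subsolution, and it cannot touch $u$ from below at an interior point.

For $a>a(\tau)$ it lies strictly below $u$ on the spheres $\rho=\rho_0$ and $\rho=\rho_1$, and it tends to zero as $a\to\infty$. Lowering $a$ continuously gives $u\ge b_{a(\tau)}$ for $\rho_0\le\rho\le\rho_1$, with equality at $\rho_1$. Hence $s\le1$ on the outer sphere.

Now suppose that the maximum of $s$ is at least 4. If it lies on $S$, then $n\le0$ there, and (4.8) gives $h\le\max_SH$.

If it lies in the interior, then at that point $n=0$, $H=h$, $\partial_\nu n\le0$ and $\Delta_{S_t}(1/s)\ge0$. The variation formula for the mean curvature is

$$\partial_\nu H=-s\,\Delta_{S_t}(1/s)-|\mathrm{II}|^2-\mathrm{Ric}(\nu,\nu),$$

where $\mathrm{II}$ is the second fundamental form. By (4.8), $\partial_\nu H\ge\partial_\nu h=s\beta_\psi\,\partial_\nu\psi/u-sh/u$. By (4.5), $s/u=h/\beta\le h/8$. Therefore

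$$h^2/2\le|\mathrm{II}|^2\le C+Ch+h^2/8 .$$

In both cases $h\le C$. Since $s^3\le2uh$, the bound (4.10) follows.

**Existence.** For $v\in C^{1,\alpha}(M_1)$, let $\mathcal T(v,\tau)$ be the solution $u$ of the linear equation

$$\Delta u-\frac{\nabla^2u(\nabla v,\nabla v)}{|\nabla v|^2+\varepsilon^2}=\frac{\beta(|\nabla v|,\psi)}{\max\{v,\tau_*\}}\,\nabla v\cdot\nabla u$$

with the boundary values (4.6). The map $\mathcal T$ is continuous and compact, and its fixed points are the smooth solutions of (4.7).

For fixed $\varepsilon$, these fixed points are bounded in $C^{1,\alpha}$. This follows from (4.10), the global Hölder estimate for gradients, and the Schauder estimates [21, Chs. 13 and 6]. Moreover, $\mathcal T(\cdot,\rho_1)$ is the constant map with value $u\equiv\rho_1$, so it has degree one. The Leray-Schauder continuation theorem [22] then provides a connected set of solutions $(u,\tau)$ that meets both $\tau=\rho_1$ and $\tau=\tau_*$.

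**Flux.** Define

$$F(t)=\int_S\zeta\,d\mu+\int_{\{u<t\}}\zeta h\,dV .$$

On regular levels, $F(t)=\int_{S_t}\zeta\,d\mu$. In particular $F(t_0)\le A$ and $F\le4\pi\rho_1^2$. By the coarea formula, $F$ is absolutely continuous with $F'=t^{-1}\int_{S_t}\zeta\beta\,d\mu$. Thus (4.5) and (4.10) give

$$\frac Ft\le F'\le C(1+t_1)^{2/3}\,\frac Ft\le C_1 .\tag{4.11}$$

Since $s(1-\zeta)\le\varepsilon$, we also have

$$0\le|S_t|-F(t),\qquad\int_{t_0}^{t_1}\big(|S_t|-F(t)\big)\,dt\le C_1\varepsilon .\tag{4.12}$$

Every regular level set has area at least $A_*$. Averaging over $[t_0,t_0+\sqrt\varepsilon]$ and using (4.11), we obtain

$$F(t_0)\ge A_*-C_1\sqrt\varepsilon\qquad\text{if }t_1-t_0\ge\sqrt\varepsilon .\tag{4.13}$$

**Choice of the solution.** Take $\varepsilon$ small, depending on $\rho_1$. For $\tau\le\rho_0$ we have $t_1-t_0\ge\tau_*$, so (4.11) and (4.13) yield

$$F(t_1)\ge\frac{A_*}2\,\frac{t_1}{t_0}.\tag{4.14}$$

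At $\tau=\tau_*$, the right-hand side is $8\pi\rho_1t_1>4\pi t_1^2$. At $\tau=\rho_1$, the flux vanishes. The outer flux $F(t_1)$ depends continuously on $u\in C^1$. Our connected set therefore contains a solution with

$$F(t_1)=4\pi t_1^2 .\tag{4.15}$$

We use this solution from now on.

Either $t_1=\rho_1$, or (4.14) gives $4\pi t_1^2\ge A_*\rho_1/(2\rho_0)$. In both cases $t_1\to\infty$ as $\rho_1\to\infty$. For large $\rho_1$ it follows that

$$u<t_1-1\quad\text{on the region between $S$ and the sphere $\rho=\rho_0$}.\tag{4.16}$$

Otherwise (4.10) would give $t_1-t_0\le Ct_1^{1/3}$. Integrating (4.11) would then give $F(t_1)\le CF(t_0)\le CA$, contradicting (4.15). In particular $t_1-t_0>1$, so (4.13) applies.

### 4.3 The monotonicity formula

Where $s>0$, introduce the vector field

$$X=(\Delta u)\,\nu-\nabla s-\frac Bu\,\nu-\frac{Z}{4u}.$$

For regular values $t$, set

$$\Psi(t)=4\pi t-\int_{S_t}X\cdot\nu\,d\mu=4\pi t+\frac1t\Big(\frac{F(t)}4+\int_{S_t}B\,d\mu\Big)-\int_{S_t}sH\,d\mu .\tag{4.17}$$

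Let $\nabla^T$ be the gradient along the level set, and let $\mathring{\mathrm{II}}$ be the trace-free part of $\mathrm{II}$. The Bochner formula and the Gauss equation give

$$\begin{aligned}\operatorname{div}\big((\Delta u)\nu-\nabla s\big)&=H\Delta u-s|\mathrm{II}|^2-\frac{|\nabla^Ts|^2}s-s\,\mathrm{Ric}(\nu,\nu)\\&=s\Big(K-\frac R2-\frac{|\mathring{\mathrm{II}}|^2}2-\frac{|\nabla^Ts|^2}{s^2}+\frac{H^2}4+Hn\Big).\end{aligned}\tag{4.18}$$

Direct differentiation and (4.8) give

$$\frac1s\operatorname{div}\frac{B\nu}u=\frac{BH+B_\psi\,\partial_\nu\psi}{su}+hn-\frac B{u^2},\qquad\frac1s\operatorname{div}\frac Z{4u}=\frac{\zeta(\beta-1)}{4u^2}.\tag{4.19}$$

The constraint (2.2) implies

$$-\frac R2-\frac{B_\psi\,\partial_\nu\psi}{su}\le\frac{B_\psi^2}{4s^2u^2},$$

while (4.4) reads

$$\frac B{u^2}+\frac{B_\psi^2}{4s^2u^2}\le-\frac{h^2}4+\frac{Bh}{su}+\frac{\beta-1}{4u^2}.$$

Combining these relations, we find

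$$\frac{\operatorname{div}X}s\le K+(H-h)\Big(n+\frac{H+h}4-\frac B{su}\Big)+\frac{(1-\zeta)(\beta-1)}{4u^2}.$$

Since $H-h=-\eta n$, the middle term equals

$$-\eta\Big(1-\frac\eta4\Big)n^2-\eta n\Big(\frac h2-\frac B{su}\Big).$$

The last bracket is bounded in absolute value by $C_1s$, and $\eta s^2\le\varepsilon^2$. Hence

$$\frac{\operatorname{div}X}s\le K-\frac12\eta n^2+C_1\big(\varepsilon^2+1-\zeta\big).\tag{4.20}$$

On the open set of regular values, $\Psi'=4\pi-\int_{S_t}s^{-1}\operatorname{div}X\,d\mu$. This set has full measure by Sard's theorem. We must check that $\Psi$ loses nothing at the critical values. For this step only, the constants $C_\varepsilon$ may depend on the solution.

Equation (4.7) gives $|\Delta u|\le C_\varepsilon s^2$. Also $H\Delta u-s|\mathrm{II}|^2\le(\Delta u)^2/(2s)$. Near $s=0$ we have $B=O(s^2)$ and $\zeta=O(s)$, while $sH$ and $sn$ are bounded. The first line of (4.18), together with (4.19), thus gives $\operatorname{div}X\le C_\varepsilon s$. Moreover,

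$$X\cdot\nabla s=-|\nabla s|^2+\Big(\Delta u-\frac Bu-\frac\zeta{4u}\Big)\partial_\nu s\le C_\varepsilon s^2 .$$

Let $\kappa$ be smooth and nondecreasing, equal to 0 on $[0,1]$ and to 1 on $[2,\infty)$. The smooth field $\kappa(s/\delta)X$ has divergence at most $C_\varepsilon(s+\delta)$. Integrate it between two regular levels and let $\delta\to0$. This shows that $\Psi(t)+C_\varepsilon\int_{t_0}^t|S_{t'}|\,dt'$ is nondecreasing on regular values.

The increment of a nondecreasing function is at least the integral of its derivative. Hence the increment of $\Psi$ is at least $\int\Psi'\,dt$. By (4.9), (4.12) and (4.20), for every regular value $t$,

$$\Psi(t)-\Psi(t_0)\ge\frac12\int_{\{u<t,\ s>0\}}s\,\eta\,n^2\,dV-C_1\varepsilon .\tag{4.21}$$

### 4.4 The limit of large radius

We need one inequality for the Schwarzschild slice of mass $m>0$. Wei [23, Thm. 1.1] proved that a smooth outer-minimizing surface $\Sigma$ enclosing the horizon satisfies

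$$\int_\Sigma fH\,d\mu\ge8\pi\Big(\sqrt{|\Sigma|/4\pi}-2m\Big).\tag{4.22}$$

By (4.16), a regular level set $S_t$ with $t_1-1<t<t_1$ may be regarded as a surface enclosing the horizon in that slice. Let $\Sigma$ be the boundary of its strictly minimizing hull. It lies in $\rho\le\rho_1$, because the spheres of symmetry are strictly outer-minimizing. We use the following facts from Ref. [4, Thm. 1.3, Eq. (1.15), Lemma 5.6]:

- $\Sigma$ is $C^{1,1}$. Its mean curvature vanishes off $S_t$. Almost everywhere on $\Sigma\cap S_t$, it is nonnegative and equals that of $S_t$.
- Unless it is minimal, $\Sigma$ is a $C^1$ limit of smooth outer-minimizing surfaces with uniformly bounded second fundamental form.

There are no closed minimal surfaces outside the horizon, so (4.22) passes to $\Sigma$. Since $\operatorname{div}Z\ge0$ and $|Z|\le1$, the divergence theorem gives $|\Sigma|\ge F(t)$. Writing $H_+=\max\{H,0\}$, we conclude that

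$$\int_{S_t}fH_+\,d\mu\ge8\pi\Big(\sqrt{F(t)/4\pi}-2m\Big).\tag{4.23}$$

Next we select a good level. By (4.10), $|\Psi(t_0)|$ and $|\Psi(t_1)|$ are at most $C_1$. So (4.21) gives $\int s\eta n^2\,dV\le C_1$. Since $s\eta\le\varepsilon/2$, the Cauchy-Schwarz inequality gives

$$\int_{t_0}^{t_1}\!dt\int_{S_t}|H-h|\,d\mu=\int s\,\eta\,|n|\,dV\le C_1\sqrt\varepsilon .$$

Together with (4.11), (4.12) and (4.15), this yields a regular value $t\in(t_1-\varepsilon^{1/4},t_1)$ such that

$$\int_{S_t}|H-h|\,d\mu+\big||S_t|-4\pi t_1^2\big|+\big|F(t)-4\pi t_1^2\big|\le C_1\varepsilon^{1/4}.\tag{4.24}$$

On this level $\psi=0$, so $B=B_0$ and $h=B_0'(s)/t\ge0$. The convexity of $B_0$ gives

$$sH-\frac{B_0(s)}t\ge fH-\frac{B_0(f)}t+(s-f)(H-h)\ge fH_+-\frac{B_0(f)}t-C_1|H-h| .$$

Furthermore, $B_0(f)+\frac14=(1-m/\rho)^2\le(1-m/\rho_1)^2$. Insert these bounds, with (4.23) and (4.24), into (4.17). Using (4.21) and $t_1\le\rho_1$, we arrive at

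$$\begin{aligned}\Psi(t_0)&\le4\pi t_1+4\pi t_1\Big(1-\frac m{\rho_1}\Big)^2-8\pi(t_1-2m)+C_1\varepsilon^{1/4}\\&\le16\pi m-8\pi m\,\frac{t_1}{\rho_1}+\frac{4\pi m^2}{\rho_1}+C_1\varepsilon^{1/4}.\end{aligned}\tag{4.25}$$

Now let $\rho_1\to\infty$, choosing $\varepsilon$ so small for each $\rho_1$ that all the errors in $\varepsilon$ tend to zero. Then $\Psi(t_0)$ stays bounded above. If $t_0\le1$, then (4.13) and $B\ge s^2/2$ give

$$\Psi(t_0)\ge\frac{A_*}{8t_0}-\frac12\int_SH^2d\mu .$$

So $t_0$ stays bounded away from zero. By (4.6), $a(\tau)$ stays bounded, and therefore $t_1/\rho_1\to1$. Thus (4.25) becomes $\Psi(t_0)\le8\pi m+o(1)$.

Finally, apply (4.13) and the inequality of arithmetic and geometric means to (4.17):

$$\Psi(t_0)\ge8\pi\left\{\Big[\frac1{4\pi}\Big(\frac{A_*}4+\int_SB\,d\mu\Big)\Big]^{1/2}-\frac1{8\pi}\int_SsH\,d\mu\right\}-o(1).$$

The function $s$ is positive on $S$, so it is an admissible $N$, and the expression in braces is at least $\mathfrak m_L$. Hence $\mathfrak m_L\le m$. Letting $L\to\infty$ and undoing the approximation of Sec. 4.1 proves the Theorem. ∎

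## 5 Comparison with the Hawking and Misner-Sharp masses

The Hawking mass of $S$ in the slice is $m_H=\frac r2(1-\langle p^2\rangle)$. On the spheres of time-symmetric, spherically symmetric data, it coincides with the Misner-Sharp and Hawking-Hayward masses of the Einstein metric. Throughout this section $H\ge0$.

### 5.1 Within general relativity

When $\psi=0$ we have $\sqrt P=(1+N^2)/2$, and (2.4) gives

$$\frac{\mathfrak m-m_H}r=\inf_N\Big\{\langle P\rangle^{1/2}-\langle\sqrt P\rangle+\frac12\langle(N-p)^2\rangle\Big\}\ge0 .\tag{5.1}$$

Suppose that the infimum is zero. Then a minimizing sequence converges to $p$ in $L^2$. Fatou's lemma gives $\langle(1+p^2)^2\rangle\le\langle1+p^2\rangle^2$, so $p$ is constant.

Thus $\mathfrak m=m_H$ when $H$ is constant, and $\mathfrak m>m_H$ otherwise. For $m\ge0$, the Theorem is strictly stronger than the Huisken-Ilmanen inequality on every surface of nonconstant mean curvature.

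### 5.2 Within scalar-tensor theories

Comparing power series gives $\cosh\sqrt{y^2+\psi^2}\ge\cosh y+\cosh\psi-1$. Inserting this into (2.6) and (2.7) yields the explicit estimate

$$\mathfrak m(S)\ge\sqrt{\frac A{16\pi}}\left(1-\frac1{16\pi}\int_S\Big[H-\frac2r(\cosh\psi-1)\Big]_+^2d\mu\right)\ge m_H .\tag{5.2}$$

The last inequality is strict unless $\psi H\equiv0$. In addition, $P(N,\psi)\ge P(N,0)$, so the strict inequality for nonconstant $H$ persists. The Theorem therefore improves on the bound by the Einstein-frame Hawking mass [11].

We now show that nothing better is possible on round spheres. The static Fisher-Janis-Newman-Winicour solutions [12] have lapse $e^{-\gamma z}$ and

$$\hat g=e^{2\gamma z}\big[d\varrho^2+(\varrho^2-k^2)\,do^2\big],\qquad\varrho=k\coth z,\qquad\psi=\sigma z,\qquad\gamma^2+\sigma^2=1,\tag{5.3}$$

with $k,z>0$. They saturate (2.2) and have mass $m=\gamma k$. The sphere labelled by $z$ has

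$$r=\frac{k\,e^{\gamma z}}{\sinh z},\qquad p=\cosh z-\gamma\sinh z>0 .\tag{5.4}$$

Since all these spheres have positive mean curvature, each is outer-minimizing.

Take a round sphere with radius $r$, constant $p>0$ and constant $\psi=\psi_0$. There are two cases.

**Case $\mathfrak f(p,\psi_0)<1/2$.** The infimum in (2.6) is attained at some $y$. Put $z=\sqrt{y^2+\psi_0^2}$. If $z=0$, then $p=1$ and the data are those of a Euclidean sphere. Otherwise the minimum satisfies $p=\cosh z+(y/z)\sinh z$. Choose

$$\gamma=-y/z,\qquad\sigma=\psi_0/z,\qquad k=re^y\sinh z .$$

By (5.4), the solution (5.3) is an exterior of the given sphere. Its mass is

$$\gamma k=re^y(\cosh z-p)=r\,\mathfrak f(p,\psi_0).$$

**Case $\mathfrak f(p,\psi_0)=1/2$.** Use (3.4) on $\rho\ge r$, with $m(r)=r(1-p^2)/2$ and with $\psi$ passing from $\psi_0$ to 0 within $[r,r+\delta]$. The function $D=\rho-2m(\rho)$ obeys $D'=1-\rho\psi'^2D$, so it stays positive. We obtain an exterior in which the sphere is outer-minimizing and the mass is smaller than $(r+\delta)/2$.

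Combining the two cases with the Theorem, we conclude that *if $0<p<\cosh\psi_0$, then*

$$\inf m=r\,\mathfrak f(p,\psi_0)=\mathfrak m(S),\tag{5.5}$$

*where the infimum runs over all exteriors, symmetric or not, in which $S$ is outer-minimizing.* This infimum is the scalar-tensor version of Bartnik's mass [24]. For $p\ge\cosh\psi_0$, the first case supplies an exterior with $m\le0$. Thus (5.5) covers all round data with $H>0$ whose Bartnik mass is positive. On these data, no lower bound for $m$ built from the surface metric, $H$ and $\psi$ can exceed $\mathfrak m$.

Every solution (5.3) with $\gamma\ge0$ gives equality in (2.5) on all its sufficiently large spheres. To see this, note that for $(p,\psi)=(1,0)$ the function in (2.6) is $(e^y-1)^2/2$, which has a unique nondegenerate minimum. For nearby $(p,\psi)$, the global minimum is thus the unique critical point near $y=0$. By (5.4), that point is $y=-\gamma z$, and so $\mathfrak m=\gamma k$. In contrast, when $\sigma\ne0$, Eq. (5.2) shows that the Misner-Sharp mass of these spheres is strictly smaller than $m$.

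Finally, $\mathfrak f(p,\psi)=1/2$ exactly when $p\le p_c(\psi)$, where

$$p_c(\psi)=\inf_y\Big(\cosh\sqrt{y^2+\psi^2}-\tfrac12e^{-y}\Big)\ge\cosh\psi-1 .$$

By (2.7) and the Theorem, an outer-minimizing surface of any shape therefore obeys

$$m\ge\sqrt{\frac A{16\pi}}\qquad\text{if}\quad\frac{rH}2\le p_c(\psi)\ \text{ everywhere on }S .\tag{5.6}$$

The threshold is sharp, since the first case above gives $m<r/2$ for round data with $p>p_c$.

For $\psi=0$, Eq. (5.6) is the Riemannian Penrose inequality for a minimal surface. For $\psi\ne0$, it applies to untrapped surfaces. In Brans-Dicke theory, for example, it suffices that

$$\frac{rH}2\le\cosh\Big(\tfrac12\sqrt{2\omega+3}\,\ln\frac\phi{\phi_\infty}\Big)-1 .$$

This is a sharp statement, without symmetry, related to the gravitational obstruction to large scalar excursions discussed by Nicolis [25].

## 6 Conclusion

We have constructed a quasi-local mass for scalar-tensor gravity that transforms like an ordinary mass, with no induced term, on any surface and for any conformal factor. The transformation law of the Brans-Dicke parameter is necessary and sufficient for this behavior.

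The new mass bounds the total mass from below and dominates the Einstein-frame Hawking mass. The gain comes from the value of the scalar on the surface and from the variation of the mean curvature, and the second contribution survives in general relativity. On round spheres the bound is optimal wherever it is positive, and it equals the Bartnik mass there.

The results have some limits. The bound is proved on slices that are maximal in the Einstein frame, and it does not involve the shear and twist terms of Hayward's definition. For exteriors of negative mass it gives only $\mathfrak m\le0$. We have also not shown that the exteriors exhibited above are the only ones attaining equality.
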